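\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tef}{transcendental entire function}
\newcommand{\spl}{strongly polynomial-like}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Components of $K(f)$]{Components of the set of bounded orbits of an entire function: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Osborne's analogue of the Branner--Hubbard conjecture for \spl\ entire functions, and of his theorem that, for these functions, the set $K(f)$ of points with bounded orbit is connected or has uncountably many components. We also show that one implication in his criterion for a component of $K(f)$ to be a singleton is false as stated, and we prove a corrected criterion.
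\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function with iterates $f^n$, and put
\[ K(f)=\{z\in\C : \sup\nolimits_n |f^n(z)|<\infty\}. \]
When $f$ is a non-linear polynomial, the singleton components of $K(f)$ were identified by Qiu and Yin \cite{QY}: they are those whose orbits include no periodic component containing a critical point. This settled a conjecture of Branner and Hubbard, which was also proved in \cite{KvS}. Osborne \cite{O} studied the corresponding questions for the following class.

\begin{definition}\label{spl}
A \tef\ $f$ is \textit{\spl} if $\C$ has two exhaustions $V_1\subset V_2\subset\cdots$ and $W_1\subset W_2\subset\cdots$ by smoothly bounded Jordan domains such that, for each $n$, $\overline V_n\subset W_n$ and $f:V_n\to W_n$ is proper of degree at least $2$.
\end{definition}

We give short proofs of his results on the components of $K(f)$. The first of these is \cite[Theorem 1.3]{O}.

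\begin{theorem}\label{uncount}
Let $f$ be a \tef. Suppose that either
\begin{enumerate}[(a)]
\item $X=K(f)\cap J(f)$, or
\item $X=K(f)$ and $f$ is \spl.
\end{enumerate}
If $X$ is disconnected, then each open set that meets $J(f)$ meets uncountably many components of $X$.
\end{theorem}

The main result \cite[Theorem 1.4]{O} states that the criterion of Qiu and Yin holds word for word for \spl\ functions, and describes the interior of $K(f)$. We prove it in the following form. By a \textit{critical continuum} we mean a compact connected set $P$ that contains a critical point and satisfies $f^p(P)\subset P$ for some $p\in\N$.

\begin{theorem}\label{main}
Suppose that $f$ is \spl\ and that $K$ is a component of $K(f)$.
\begin{enumerate}[(a)]
\item $K$ is a singleton if and only if none of the sets $f^k(K)$, $k\geq0$, meets a critical continuum.
\item If no periodic component in the orbit of $K$ contains a critical point, in particular if $K$ is wandering, then $K$ is a singleton. If some bounded periodic component in the orbit of $K$ contains a critical point, then $K$ is not a singleton.
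\item The interior of $K$ is a (possibly empty) union of bounded, eventually periodic Fatou components. Each of these is a Jordan domain unless it is, or eventually maps to, a Siegel disc.
\end{enumerate}
\end{theorem}

The analogue of the Branner--Hubbard conjecture \cite[Corollary 1.5]{O} follows in full.

\begin{corollary}\label{totdisc}
If $f$ is \spl, then
\begin{enumerate}[(a)]
\item at most countably many components of $K(f)$ are not singletons;
\item $K(f)$ is totally disconnected exactly when no periodic component of $K(f)$ contains a critical point.
\end{enumerate}
\end{corollary}

Theorem \ref{main} falls short of the statement in \cite{O} in one respect: the word `bounded' in part (b) does not appear there. Our last result shows that this word cannot be removed.

\begin{theorem}\label{counter}
There is a \spl\ function $f$ that maps a singleton component of $K(f)$ into an invariant component of $K(f)$ containing a critical point.
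\end{theorem}

\begin{remark*}
Our proofs are related to earlier work as follows.
\begin{itemize}
\item We take two ideas from \cite{O}: exhausting $K(f)$ by polynomial-like filled Julia sets, and counting components by itineraries. For Theorem \ref{main} we quote the same results on polynomials as \cite{O} does; see Theorem \ref{poly}. As in \cite{RY}, the exception for Siegel discs is understood to include their preimages.
\item In \cite{O}, Theorem \ref{uncount}(b) is deduced from the description of the interior of $K(f)$, and so rests on the straightening theorem and Sullivan's theorem. Here equicontinuity suffices (Lemma \ref{fatou}). The plane separation lemma and the covering lemma used in \cite{O} are not needed.
\item The three results of dimension theory used in \cite{O} are replaced by one paragraph (Lemma \ref{sum}), which is the classical argument for the sum theorem \cite[Chapter II]{HW} specialised to compact sets.
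\item Wandering domains with bounded orbits have recently been excluded for all entire functions \cite{DPU, PRW}. We do not use this.
\end{itemize}
\end{remark*}

Theorem \ref{main} and Corollary \ref{totdisc} are proved in Section \ref{s2}, and Theorem \ref{uncount} in Section \ref{s3}. Section \ref{s4}, on which these proofs do not depend, contains the construction for Theorem \ref{counter}.

\medskip
\textbf{Background and terminology}

We write $F(f)$ and $J(f)$ for the Fatou and Julia sets, and use the following standard facts about a \tef\ $f$; see \cite{B}. The sets $J(f)$ and $K(f)$ are completely invariant. The set $J(f)$ is perfect, periodic points are dense in it, and it equals $\partial K(f)$. If an open set $G$ meets $J(f)$, and a compact set $E$ does not contain the exceptional point of $f$ (there is at most one), then $f^m(G)\supset E$ for all large $m$. This is the \textit{blowing up property}.

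The \textit{orbit} of a component $K$ of a forward invariant set consists of the components that contain $f^k(K)$, $k\geq0$. We call $K$ \textit{periodic} if $f^p(K)\subset K$ for some $p\in\N$, and \textit{wandering} if its orbit has no periodic member.

\section{Proofs of Theorem \ref{main} and Corollary \ref{totdisc}}\label{s2}

Let $f$ be \spl, and let $K_n$ be the set of points whose orbits stay in $V_n$. Since $f(\partial V_n)$ misses $\overline V_n$, the set $K_n$ is compact. Also $K_n\subset K_{n+1}$ and $K(f)=\bigcup_nK_n$.

By the straightening theorem \cite[Theorem 1]{DH}, a homeomorphism defined near $K_n$ conjugates $f$ to a non-linear polynomial $g$ and takes $K_n$ onto $K(g)$. Such a conjugacy preserves critical points and Siegel discs. The results on polynomials that we need can therefore be stated as follows.

\begin{theorem}\label{poly}
\begin{enumerate}[(a)]
\item \cite{QY} A component of $K_n$ is a singleton if and only if its orbit includes no periodic component of $K_n$ containing a critical point.
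\item \cite{S, RY} Each component of $\inter K_n$ is eventually periodic, and is a Jordan domain unless it is, or eventually maps to, a Siegel disc.
\end{enumerate}
\end{theorem}

Two elementary lemmas take us from $K(f)$ to a single $K_n$.

\begin{lemma}\label{fatou}
If a Fatou component $U$ meets $K_n$, then $\overline U\subset K_n$.
\end{lemma}

\begin{proof}
The orbit of a point $z\in U\cap K_n$ stays in the compact subset $K_n$ of $V_n$. By equicontinuity, the orbits of all points near $z$ stay in $V_n$. So $U\cap K_n$ is open as well as closed in $U$.
\end{proof}

\begin{lemma}\label{sum}
If a connected set $C\subset\C$ is the union of compact, totally disconnected sets $C_1,C_2,\dots$, then $C$ has at most one point.
\end{lemma}

\begin{proof}
Otherwise let $A_0$ and $B_0$ be distinct singletons in $C$. Given disjoint compact sets $A_{n-1}$ and $B_{n-1}$, partition $C_n$ into finitely many compact pieces, each too small to meet both. Add to $A_{n-1}$ the pieces that meet it, and add the rest to $B_{n-1}$. Let $A_n$ and $B_n$ be disjoint compact neighbourhoods of the two resulting sets. Then $\bigcup A_n$ and $\bigcup B_n$ are disjoint open sets that disconnect~$C$.
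\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Suppose that $K$ is not a singleton. As $K$ is closed in $K(f)$, the sets $K\cap K_n$ are compact. By Lemma \ref{sum}, $K$ contains a non-singleton component of some $K_n$. By Theorem \ref{poly}(a), an iterate of $f$ maps this component into a critical continuum.

Conversely, suppose that $z\in K$ and that $f^k(z)$ lies in a critical continuum $P$. The iterates of $f$ are uniformly bounded on $P\cup\{z\}$, so this set lies in some $K_n$. The component of $K_n$ containing $P$ is periodic. By Theorem \ref{poly}(a), the component containing $z$ is not a singleton, and so neither is $K$.

(b) This follows from (a). Indeed, each critical continuum lies in a periodic component of $K(f)$, and the closure of a bounded periodic component containing a critical point is a critical continuum.

(c) A point of $\inter K$ lies in a Fatou component $U$. By Lemma \ref{fatou} and Montel's theorem, $U$ is a component of $\inter K_n$ for some $n$. Hence $U$ is bounded, $U\subset K$, and Theorem \ref{poly}(b) applies.
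\end{proof}

\begin{proof}[Proof of Corollary \ref{totdisc}]
We have seen that each non-singleton component of $K(f)$ contains a non-singleton component of some $K_n$. There are at most countably many of the latter, by Theorem \ref{poly}(a), because $f:V_n\to W_n$ has finite degree. This proves (a). Part (b) follows from Theorem \ref{main}(b), since singletons are bounded.
\end{proof}

\section{Proof of Theorem \ref{uncount}}\label{s3}

Since $X$ is disconnected, there is a continuous surjection $\kappa:X\to\{0,1\}$. It takes both values on $X\cap J(f)$. This is trivial in case (a). In case (b), a Fatou component that meets $X$ has its closure in $X$ by Lemma \ref{fatou}, and $\kappa$ is constant on this closure.

As $X\cap J(f)$ has no isolated points, there are closed discs $D_0$ and $D_1$, centred in $J(f)$ and omitting any exceptional point, with $\kappa=j$ on $X\cap D_j$. Let $D$ be any closed disc centred in $J(f)$. By the blowing up property, some iterate $f^m$ maps each of $D,D_0,D_1$ over $D_0\cup D_1$. So, for each $s\in\{0,1\}^{\N}$, the nested compact sets
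\[ \{z\in D\cap J(f): f^{mk}(z)\in D_{s_k}\text{ for }1\leq k\leq n\},\qquad n\in\N, \]
are non-empty and have a common point $z_s$. Its orbit is bounded, so $z_s\in X$ and $\kappa(f^{mk}(z_s))=s_k$ for all $k$. Each function $\kappa\circ f^{mk}$ is constant on every component of $X$. Thus the uncountably many points $z_s\in D$ lie in distinct components. \qed

\section{A singleton component that maps into a periodic critical component}\label{s4}

Here we prove Theorem \ref{counter}. The method of successive approximation goes back in this subject to Eremenko and Lyubich \cite{EL}; see \cite{MRW} for a version with unbounded sets.

Our function is close to $4z$ on the lower half-plane, and has a fixed point $w$ near $0$. It maps parts of horizontal strips $S_n$, which approach the real axis, two-to-one onto $S_{n-1}$. We place the critical values so that connected subsets of $K(f)$ pull back to connected sets, and these form a chain that converges to $w$. A second family of strips approaches another preimage of $w$. There we place the critical values on escaping curves, whose preimages cut this point off from the rest of $K(f)$.

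\subsection*{Approximation}
A closed set $E$ is an \textit{Arakelian set} if it has no holes (bounded complementary components) and, for each closed disc $D$, the holes of $E\cup D$ form a bounded set. The second condition will be evident for all our sets, since near $\infty$ they are bounded by finitely many disjoint, nearly horizontal curves. Put $\|g\|_E=\sup_E(1+|z|)|g(z)|$.

\begin{lemma}\label{arak}
Let $E$ be an Arakelian set with $0\in\inter E$, and let $M$ be continuous on $E$ and analytic in $\inter E$. Then there are entire functions $g$ with $\|g-M\|_E$ arbitrarily small.
\end{lemma}

\begin{proof}
Arakelian's theorem (see \cite{RR}) is this statement for the supremum norm. Use it to approximate $zM(z)$ by an entire function $G$, put $g(z)=(G(z)-G(0))/z$, and apply the maximum principle near $0$.
\end{proof}

The next lemma will make our function \spl.

\begin{lemma}\label{ring}
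Let $E$ be as in Lemma \ref{arak} and let $f$ be entire. Suppose that $E\cap\{|z|=r\}$ is non-empty and that $|f|>2r$ there. Then there are entire functions $g$, with $\|g\|_E$ arbitrarily small, such that no continuum in $\{|f+g|\leq2r\}$ joins $\{|z|=r\}$ to $\{|z|=r+1\}$.
\end{lemma}

\begin{proof}
The set $\Gamma=\{|z|=r,\ |f(z)|\leq 2r\}$, which we may assume non-empty, consists of finitely many arcs and points and misses $E$. So Lemma \ref{arak} gives an entire function $p$ with $|p|>1$ on $\Gamma$ and $\|p\|_E<1/2$. We claim that $g=p^k$ works for all large $k$.

If not, take such a continuum for each of infinitely many $k$, starting at points of $\{|z|=r\}$ that converge to some $z_0$. Then $|p(z_0)|\leq1$, so $|f(z_0)|>2r$. Pass to subcontinua $\gamma_k$ of a small closed disc about $z_0$ that join the starting points to its boundary. The sets $p^k(\gamma_k)$ lie in a fixed closed disc about $-f(z_0)$ that omits $0$. Taking $k$th roots gives $\operatorname{diam}p(\gamma_k)\to0$. Hence $p$ is constant on a Hausdorff limit of the $\gamma_k$, which is a non-degenerate continuum. This is a contradiction.
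\end{proof}

\subsection*{The strips}
For $z=x+iy$ and $n\geq0$, put
\[ \eps(z)=\frac{10^{-4}}{1+|x|},\qquad y_n=4^{-n},\qquad \delta_n=\frac{y_n}{6\pi}, \]
and define
\begin{align*}
S_n&=\{|y-y_n|<y_n/4+\eps(z)\}, & \Delta&=\{|z|\leq1/3\},\\
\Pi_n&=\{y\leq 5y_n/4+\eps(z)\}, & \Pi&=\{y\leq\eps(z)\}.
\end{align*}
Let $\Delta_\omega$ be the closed disc of radius $\eps(\omega/4)/2$ about $\omega/4$. Since $\eps$ varies slowly,
\begin{equation}\label{discs}
\begin{gathered}
\omega\in S_{n}\Rightarrow\Delta_\omega\subset S_{n+1},\qquad
\omega\in\Pi\Rightarrow\Delta_\omega\subset\Pi,\\
|\omega|\leq5/4\Rightarrow\Delta_\omega\subset\Delta.
\end{gathered}
\end{equation}
We write `$f\approx M$ on $E$' if $\sup_E|f-M|/\eps<1$. For $n\geq 1$, we say that an entire function $f$ has a \textit{fold in $S_n$ at $c$} if $\re c\geq T_n$, $|\im c-y_n|<\delta_n/2$ and
\[ f\approx 4z-4\delta_ne^{(z-c)/\delta_n}\quad\text{on }\overline S_n. \]
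Here $T_n$ is a constant, large enough for the following lemma to hold.

\begin{lemma}\label{fold}
If $f$ has a fold in $S_n$ at $c$, then $f$ is a proper map of degree two from $Y_n=S_n\cap f^{-1}(S_{n-1})$ onto $S_{n-1}$, with one critical point. Its critical value is $4(c-\delta_n)+o(1)$ as $\re c\to\infty$. For fixed $c$, as $\re\omega\to-\infty$ in $S_{n-1}$, the two preimages of $\omega$ are
\[ \beta_n^-(\omega)=\frac\omega4+o(1)\quad\text{and}\quad\beta_n^+(\omega)=c+\delta_n\log\frac{|\omega|}{4\delta_n}+o(1). \]
All the error terms are uniform in $f$.
\end{lemma}

\begin{proof}
Put $u=4\delta_ne^{(z-c)/\delta_n}$. Let $z$ lie on the upper edge of $S_n$, so that $4y=5y_{n-1}/4+4\eps(z)$. We claim that $f(z)$ lies above $S_{n-1}$. If $x<\frac12\re c$, then $|u|<\eps(z)$, so $|f(z)-4z|<2\eps(z)$ and $\eps(f(z))<2\eps(z)$, and the claim follows. If $x\geq\frac12\re c$, then $(y-\im c)/\delta_n$ is within $1$ of $3\pi/2$, so $\im(-u)\geq|u|/2$. Then either $|u|\geq10$ and $\im f(z)>4$, or else $\re f(z)>x$ and $\eps(f(z))<\eps(z)$. Again the claim follows. In the same way, the lower edge maps below $S_{n-1}$. Since $f(z)\to\infty$ as $z\to\infty$ in $\overline S_n$, the map is proper.

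As $\re\omega\to-\infty$, the preimages of $\omega$ tend to $\infty$. On the left there is exactly one, by Rouch\'e's theorem on $\Delta_\omega$. Those on the right satisfy $u=(1+o(1))|\omega|$, and there $|y-\im c|<(3\pi/2+1)\delta_n<2\pi\delta_n$. So they have the stated form, and Rouch\'e's theorem gives exactly one. Thus the degree is two.

Comparison with $4z-u$ on $\{|z-c|\leq\delta_n\}$ gives a critical point with the stated critical value, which lies in $S_{n-1}$. So $Y_n$ is connected. It is simply connected by the maximum principle, so there is no other critical point.
\end{proof}

\subsection*{The hooks}
Let
\[ Q=\{\re\zeta\geq0,\ |\im\zeta|\leq8\},\qquad Q^+=\{\re\zeta\geq-1,\ |\im\zeta|\leq9\}. \]
For a large parameter $\ell$, put
\[ \tau(\zeta)=\ell+10+\frac{\zeta}{16},\qquad \phi(\zeta)=5+4i+\log\cosh\Big(\frac{\zeta}{100}-\ell+\frac{\pi i}{4}\Big). \]
The function $\log\cosh$ maps $\{0<\im\zeta<\pi/2\}$ conformally onto $\{|\im\zeta|<\pi/2\}\setminus[0,\infty)$. So $U=\phi(Q^+)$ is a U-shaped half-strip. It starts below the ray $5+4i+[0,\infty)$ near $\re\zeta=\ell+4$, runs to the left, turns round $5+4i$, and goes to infinity above the ray. The sets $U$ and
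\begin{align*}
Z&=\{|\zeta-3|\leq1\}, & A&=\{5\leq\re\zeta\leq\tau(1),\ |\im\zeta|\leq1\},\\
D&=\{|\zeta-5-4i|\leq\tfrac1{10}\}, & O&=\{\re\zeta\geq5,\ |\im\zeta+4|\leq1\}
\end{align*}
are disjoint subsets of $Q$. The \textit{hook} $H$ is the union of these five sets and four disjoint arcs in $Q$: the segments $[1,2]$ and $[4,5]$, an arc from $A$ to $D$, and an arc from $A$ to $\phi(-1)$. The arcs avoid $\tau(Q)$ and, apart from their endpoints, the five sets. Note that $D$ and $O$ do not depend on $\ell$.

We shall choose large numbers $a,\ell_0,\ell_1,\dots$, and a subscript $n$ on $\tau,\phi,H$ means that $\ell=\ell_n$. Put
\[ \sigma_0(\zeta)=a+i-\zeta/1000,\qquad\sigma_{n+1}=\sigma_n\circ\tau_n. \]
Let $C_0\subset S_0$ be the polygonal arc with successive vertices $0.8i$, $a+0.8i$, $a+1.2i$, $1.2i$. Let $A_0$ be the closed $10^{-3}$-neighbourhood of $C_0\cup[1.2i,1.4i]$, and let $A_{n+1}=\sigma_n(A)$, where $\ell=\ell_n$. For each $n$, the set $\sigma_n^{-1}(A_n)$ contains the unit disc and meets $Q$ precisely in $Q\cap\{\re\zeta\leq1\}$.

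On the five sets of $H_n$, define a model map $M_n$ by
\[ M_n(\zeta)=\begin{cases}3\zeta-6,&\zeta\in Z,\\ \tau_n(0),&\zeta\in A\cup D,\\ \tau_n(\phi_n^{-1}(\zeta)),&\zeta\in U,\\ \sigma_n^{-1}(4\sigma_n(\zeta)-10i),&\zeta\in O.\end{cases} \]

\subsection*{The conditions on $f$}
Write $z^*=10i-z$ and $f^*(z)=f(z^*)$. We shall construct an entire function $f$ with the following properties, for all $n\geq0$. Here $r_0>1$, $r_{n+1}>2r_n$, and the maps $\psi_n$ are defined below.
\begin{enumerate}
\item[(i)] $f\approx4z$ on $\Pi\cup\Delta$, $f^*\approx4z$ on $\Pi$, and $f$ maps $A_0\cup[i/3,0.8i]$ into $\inter A_0$.
\item[(ii)$_n$] Both $f$ and $f^*$ have folds in $S_{n+1}$, at points $c_{n+1}$ and $c'_{n+1}$, with critical values in $\psi_n(\inter D)$ and $\psi_n(\inter O)$ respectively.
\item[(iii)$_n$] The map $f_n=\sigma_n^{-1}\circ f\circ\sigma_n$ satisfies $\sup|f_n-M_n|<1/32$ on the five sets of $H_n$. It maps $[1,2]$ into $\sigma_n^{-1}(\inter A_n)$, and the other three arcs into $\inter A$.
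\item[(iv)$_n$] The component of $\{|f|\leq2r_n\}$ containing $0$ lies in $\{|z|<r_n+1\}$.
\end{enumerate}

By (iii)$_n$, the map $\tau_n^{-1}\circ f_n\circ\phi_n$ is within $1/2$ of the identity on $Q^+$. By Rouch\'e's theorem it has an inverse branch on $Q$, also within $1/2$ of the identity. Composing this with $\phi_n$ gives a univalent map $\chi_n:Q\to U$ with $f\circ\sigma_n\circ\chi_n=\sigma_{n+1}$.

We now define univalent maps $\psi_n:Q\to S_n$ with $\re\psi_n(\zeta)\to-\infty$ as $\zeta\to\infty$, starting from $\psi_0=\sigma_0$. Given (ii)$_n$ and (iii)$_n$, the map $\psi_n\circ\chi_n$ omits the critical value of $f:Y_{n+1}\to S_n$, and so has two lifts. Let $\psi_{n+1}$ be the one that equals $\beta_{n+1}^-\circ\psi_n\circ\chi_n$ near $\infty$. By induction,
\begin{equation}\label{conj}
f\circ\psi_{n+1}=\psi_n\circ\chi_n\quad\text{and}\quad f^{2n}\circ\psi_n=\sigma_n.
\end{equation}
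It also follows by induction, using Lemma \ref{fold}, that for fixed parameters $\psi_n$ depends continuously on $f$ and the convergence $\re\psi_n\to-\infty$ is uniform in $f$.

The purpose of the U-shape is that, if $\ell_n$ is large in terms of the earlier parameters, then
\begin{equation}\label{swap}
\psi_{n+1}=\beta_{n+1}^+\circ\psi_n\circ\chi_n\quad\text{on }Q\cap\{\re\zeta\leq10\}.
\end{equation}
To see this, take $R>6$ such that both branches $\beta^\pm_{n+1}$ are defined on $\psi_n(Q_R)$, where $Q_R=Q\cap\{\re\zeta\geq R\}$. For large $\ell_n$, the set $Q_R$ contains $\chi_n(Q\cap\{\re\zeta\leq10\})$, and it contains $\chi_n(s)$ for large $s>0$. The path $\chi_n([0,s])$, closed up by a segment in $Q_R$, winds once round $D$. Its image under $\psi_n$ winds once round the critical value, and so interchanges the two branches. This proves \eqref{swap}.

\subsection*{The construction}
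Suppose that $f$ satisfies (i), (ii)$_j$ for $j\leq n$, and (iii)$_j$ and (iv)$_j$ for $j<n$. Suppose also that $f,f^*\approx4z$ on $\Pi_{n+2}$, and that $\sigma_n(Q)$ misses the discs $\{|z|\leq r_j+1\}$, $j<n$. We show how to pass from $n$ to $n+1$, and then how to start.

Let $E_n$ be the union of these discs, the sets $\sigma_j(H_j)$ for $j<n$, the set $\Delta\cup[i/3,0.8i]\cup A_0$, and the set $\Pi\cup\overline S_1\cup\dots\cup\overline S_{n+1}$ together with its image under $z\mapsto z^*$. The numbered conditions obtained so far survive every perturbation with sufficiently small norm $\|\cdot\|_{E_n}$. (For (ii)$_j$ use Hurwitz's theorem. For (iv)$_j$, note that the component is enclosed by a curve in $\{|z|<r_j+1\}$ on which $|f|>2r_j$.)

Put $m=n+2$. Form $E_n'$ by adding to $E_n$ the set $\Pi_{m+1}\cup\overline S_m$ and its image under $z\mapsto z^*$, and then filling in all holes. We continue to write $f$ for the function after each perturbation.

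\smallskip
\textit{Step 1: the radius.} The formulae above show that $\liminf|f(z)/z|\geq4$ as $z\to\infty$ in $E_n'$; on the sets $\sigma_j(U)$ the ratio tends to $100/16$. Choose $r_n$ so large that $|f|>3r_n$ on $E'_n\cap\{|z|=r_n\}$ and $\sigma_n(Z\cup[1,5])\subset\{|z|<r_n\}$.

\smallskip
\textit{Step 2: the folds in $S_m$.} By Lemma \ref{arak}, there is an entire function $G$ such that
\[ G(z)=\begin{cases}e^{z/\delta_m}+O(1/|z|)&\text{on }\{x\geq1,\ |y-y_m|\leq y_m/3\},\\ O(1/|z|)&\text{outside }\{x>0,\ |y-y_m|<y_m/2\}.\end{cases} \]
Let $\Omega=\{\re c\geq T,\ |\im c-\frac14\im c_{n+1}|\leq\theta\}$, with $\theta>0$ so small that $|\im c-y_m|<\delta_m/2$ on $\Omega$. For $c,c'\in\Omega$, consider the function
\[ f(z)-tG(z)-t'G(z^*),\qquad t=4\delta_me^{-c/\delta_m},\quad t'=4\delta_me^{-c'/\delta_m}. \]
For large $T$, this perturbation is as small as we like on $\{|z|\leq r_n\}$, and in norm on $E_n\cup\Pi_{m+1}\cup\Pi_{m+1}^*$. Since $G-e^{z/\delta_m}=O(\eps)$ on $\overline S_m$, it gives $f$ and $f^*$ folds in $S_m$ at $c$ and $c'$. Fix $T$ so large that, in addition, their critical values $v$ and $v'$ are within $\theta$ of $4(c-\delta_m)$ and $4(c'-\delta_m)$. We want $v$ and $v'$ to equal
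\[ b=\beta^+_{n+1}\circ\psi_n\circ\phi_n(5+4i)\quad\text{and}\quad b'=\beta^+_{n+1}\circ\psi_n\circ\phi_n(6-4i), \]
both computed for the perturbed function.

As $\ell_n\to\infty$, Lemma \ref{fold} shows that $\re b,\re b'\to+\infty$ and $\im b,\im b'\to\im c_{n+1}$, uniformly in $c,c'$. For fixed $\ell_n$, the points $b,b'$ are continuous functions of $(t,t')$ on a small closed bidisc, and so are bounded. Hence, for large $\ell_n$,
\[ (c,c')\mapsto\big(c+\tfrac14(b-v),\ c'+\tfrac14(b'-v')\big) \]
maps $\Omega^2$ continuously into a compact subset of itself. Brouwer's theorem gives a fixed point $(c_m,c_m')$, and there $v=b$ and $v'=b'$. We take $\ell_n$ large enough for this and for \eqref{swap}, and so that $\sigma_{n+1}(Q^+)\subset\{|z|>3r_n\}$.

\smallskip
\textit{Step 3: the hook.} The set $\sigma_n(H_n)$ meets $E_n'$ only at $\sigma_n(1)\in\partial A_n$, and their union $E$ is an Arakelian set. Extend $M_n$ continuously over the four arcs, with $M_n(1)=f_n(1)$, so that the arcs are mapped as in (iii)$_n$. This is possible because the target sets are domains which contain the values at the endpoints. Apply Lemma \ref{arak} to the function equal to $f$ on $E'_n$ and to $\sigma_n\circ M_n\circ\sigma_n^{-1}$ on $\sigma_n(H_n)$. A close approximation satisfies (iii)$_n$. As the error tends to $0$ we have $\chi_n\to\phi_n$. So (ii)$_{n+1}$ also holds for a close approximation, by \eqref{swap}, Step 2 and Hurwitz's theorem.

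\smallskip
\textit{Step 4: the circle.} By the choices of $r_n$ and $\ell_n$, we now have $|f|>2r_n$ on $E\cap\{|z|=r_n\}$. Lemma \ref{ring} gives (iv)$_n$ after a perturbation of arbitrarily small norm on $E$. This completes the inductive step.

\smallskip
To start, use Lemma \ref{arak} to find $f$ with $f\approx4z$ on $\Pi_1\cup\Delta$ and $f^*\approx4z$ on $\Pi_1$. Carry out Step 2 with $m=1$, with $\Omega=\{\re c\geq T,\ |\im c-y_1|\leq1/200\}$, and with the constant targets $b=\sigma_0(5+4i)$ and $b'=\sigma_0(6-4i)$, where $a$ is large. This gives (ii)$_0$. Since $f(i/3)\in\inter A_0$, we then obtain (i) as in Step 3, approximating the constant $a+i$ on $A_0$ and a path in $\inter A_0$ on the segment that joins $\Delta$ to $A_0$.

The sets $E_n$ increase and contain larger and larger discs, and the $n$th step changes $f$ as little as we like in $\|\cdot\|_{E_n}$. We can therefore make the functions converge to an entire function $f$ that satisfies all of the conditions.

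\begin{proof}[Proof of Theorem \ref{counter}]
Let $f$ be the function just constructed. It has infinitely many critical points, so it is transcendental. Choose $R_n\in(r_n+1,2r_n)$ which is not the modulus of a critical value. Let $W_n=\{|z|<R_n\}$, and let $V_n$ be the component of $f^{-1}(W_n)$ containing $0$. By (iv)$_n$ and the maximum principle, these domains satisfy Definition \ref{spl} once $V_n$ contains a critical point. So $f$ is \spl.

By (i), \eqref{discs} and Rouch\'e's theorem, each $\omega\in\Pi\cup\{|\omega|\leq5/4\}$ has exactly one preimage $h(\omega)$ in $\Pi\cup\Delta$, and $h(\omega)\in\Delta_\omega$. Similarly, each $\omega\in\Pi$ has exactly one preimage $h_*(\omega)\in\Pi$ under $f^*$. The map $h$ takes $\{|\omega|\leq5/4\}$ into $\Delta$, so its iterates converge uniformly there to a fixed point $w$ of $f$. Since $|f(z)|\geq4|z|-10^{-4}$ on $\Pi\cup\Delta$, we have $w\in\Pi$, and $w$ is the only point of $K(f)$ whose orbit stays in $\Pi$. The component $L$ of $K(f)$ containing $w$ is invariant.

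\smallskip
\textit{The component $L$ contains a critical point.} We first find a connected set $B_n\subset Q\cap K(f_n)$ that contains $0$, $D$ and $\chi_n(0)$. Each $A_n$ is forward invariant. So, by (iii)$_n$, the set $K(f_n)$ contains the unit disc, the segments $[0,2.2]$ and $[3.8,5]$, the sets $A$ and $D$, and the arcs of $H_n$. It also contains $\phi_n(Q^+\cap\{\re\zeta\leq1/2\})$, which joins $\phi_n(-1)$ to $\chi_n(0)$. It remains to cross $Z$. There is an inverse branch of $f_n$ from $\{|\zeta-3|<2.9\}$ into $Z$, and its iterates converge to a fixed point $q$. For $p=2.2$ and $p=3.8$, join $p$ to $f_n(p)$ by a path in $K(f_n)\cap\{|\zeta-3|<2.9\}$. The successive images of this path under the inverse branch connect $p$ to $q$ within $Z\cap K(f_n)$. This gives $B_n$.

Starting from the arc $C_0$, put
\[ C_{n+1}=Y_{n+1}\cap f^{-1}\big(C_n\cup\psi_n(B_n)\big). \]
We claim that $C_n$ is a connected subset of $S_n\cap K(f)$ containing $\psi_n(0)$, $h^n(0.8i)$ and $h^n(1.2i)$. This is true for $n=0$. If it is true for $n$, then $C_n\cup\psi_n(B_n)$ is a connected subset of $K(f)$, by \eqref{conj}, and it contains the critical value of $f:Y_{n+1}\to S_n$. This map is open and proper, so every non-empty, relatively open and closed subset of $C_{n+1}$ maps onto $C_n\cup\psi_n(B_n)$, and therefore contains the critical point. Hence $C_{n+1}$ is connected. It contains the three required points by \eqref{discs} and \eqref{conj}, and the claim follows.

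The polygonal path $\lambda$ from $0.8i$ through $i/3$ to $h(1.2i)$ is mapped into $A_0$. So $h^n(\lambda)$ joins $C_n$ to $C_{n+1}$ in $K(f)$. Since $h^n(\lambda)\to w$, all the $C_n$ lie in $L$, and $L$ contains a critical point.

\smallskip
\textit{A preimage of $w$ is a singleton component.} Let $X=\{z:f^*(z)\in K(f)\}$, which is the image of $K(f)$ under $z\mapsto z^*$. It suffices to show that $z_0=h_*(w)$ forms a component of $X$.

By (iii)$_n$, the set $f(\sigma_n(O))$ lies in $\{y<-1\}$, where all orbits tend to $\infty$. So $\psi_n(O)$ misses $K(f)$, by \eqref{conj}. By (ii)$_n$, the critical value of the fold of $f^*$ in $S_{n+1}$ is the endpoint of the image under $\psi_n$ of a horizontal ray in $O$. By Lemma \ref{fold}, the two lifts of this curve under $f^*$ form a simple curve $\gamma_n$ that runs from one end of $S_{n+1}$ to the other. Thus $\gamma_n$ misses $X$ and separates $2i$ from $-2i$. Also, by \eqref{conj},
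\begin{equation}\label{orbit}
f^j(f^*(\gamma_n))\subset S_{n-j},\qquad0\leq j\leq n.
\end{equation}

Let $\Lambda_k=h_*(h^k(\Pi))$, the set of $z\in\Pi$ such that $f^j(f^*(z))\in\Pi$ for $0\leq j\leq k$. This is a properly embedded closed half-plane, so both it and its complement are connected. The set $\Lambda_n$ contains $z_0$ and $-2i$, and it misses $\gamma_n$ by \eqref{orbit}, because $S_0\cap\Pi=\emptyset$. So $z_0$ is on the same side of every $\gamma_n$ as $-2i$.

Now let $z\in X\setminus\{z_0\}$. Since $w$ is the only point of $K(f)$ whose orbit stays in $\Pi$, we have $z\notin\Lambda_k$ for some $k$. Join $z$ to $2i$ by a path that misses $\Lambda_k$. By \eqref{orbit}, every finite accumulation point of the sequence of curves $\gamma_n$ lies in $\Lambda_k$. So the path misses $\gamma_n$ for large $n$, and then $\gamma_n$ separates $z$ from $z_0$. Hence $\{z_0^*\}$ is a component of $K(f)$, while $f(z_0^*)=w\in L$.
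\end{proof}

\begin{remark*}
By Theorems \ref{main}(a) and \ref{poly}(a), the point $w$ is a singleton component of every $K_n$, although it is not one of $K(f)=\bigcup K_n$. The proof of the `only if' part of \cite[Theorem 1.4(a)]{O} does not allow for this possibility.
\end{remark*}

\end{document}
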